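# Ranked MSO enumeration over compressed words without factorization trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lohrey (2026) proved that the answers to a fixed MSO query on a grammar-compressed word can be enumerated in any fixed MSO-definable order, with linear preprocessing and constant delay. We give a short, elementary proof of the full theorem. First, we colour the word so that every position definable from given parameters is reached by a bounded number of jumps to the next or previous occurrence of a colour. Second, we perform such jumps on a compressed word in constant time. The proof uses no factorization trees and no semigroup theory.

## 1. Introduction

A *straight-line program* (SLP) is an acyclic context-free grammar with exactly one rule per variable. Each symbol $\alpha$, whether a variable or a letter, derives a single word $\mathrm{val}(\alpha)$. The start symbol $S$ derives $w=a_1\cdots a_N$. The size $n$ of the SLP is the total length of its right-hand sides, so $N$ may be exponential in $n$.

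We assume that every rule has the form $A\to\alpha\beta$. The usual Chomsky normal form construction achieves this in linear time on SLPs, apart from the trivial case $N\le 1$. As in [1], we use a RAM whose registers can hold a position of $w$. Alphabets and formulas are fixed, and constants may depend on them. Formulas of monadic second-order logic (MSO) use the order on positions and the letter predicates. Bars denote $k$-tuples.

**Theorem 1** (Lohrey [1, Theorem 5.1]). *Fix finite alphabets $\Sigma,\Gamma$ and MSO formulas $\Phi(\bar x)$, $\Phi_<(\bar x,\bar z)$ and $\Phi_b(\bar x)$ for $b\in\Gamma$. Suppose that on every $w\in\Sigma^+$ the formula $\Phi_<$ defines a strict linear order on the set of tuples satisfying $\Phi$, and that each such tuple satisfies exactly one $\Phi_b$. Let $\bar p_1<\dots<\bar p_M$ be these tuples, and let $b_1,\dots,b_M$ be their labels.*

*Given an SLP of size $n$ for $w$, one can output*
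$$(b_1,\bar p_1),\ \dots,\ (b_M,\bar p_M),\ \mathsf{end}$$
*with preprocessing time $O(n)$ and worst-case constant delay.*

### Previous results

Bojańczyk [2] obtained constant-delay enumeration of polyregular functions on uncompressed words, using Simon's factorization trees. For SLPs, Muñoz and Riveros [3] obtained linear preprocessing and constant delay without a prescribed order. Muñoz [4] obtained direct access in lexicographic order, in time $O(\log N)$ per answer.

To my knowledge, the only previous proof of Theorem 1 is Lohrey's. It has three stages:

1. Apply a transducer that produces Simon factorization trees, and rebuild its output into a "Simon SLP".
2. Extend constant-time SLP traversal to a shared tree of several paths, with insertions and deletions.
3. Simulate a search in the factorization tree on these structures.

### What is new

The contribution is a simpler proof, consisting of two independent lemmas. Lemma 2 reduces MSO-definable search to a bounded number of jumps between colours. Its only combinatorial ingredient is that a positive integer at most $m$ can decrease fewer than $m$ times. Lemma 3 implements the jumps on an arbitrary SLP. Each position is handled on its own, so we never compute common ancestors of positions or maintain a joint structure of paths.

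We use two textbook facts and no result of [1].

* **Automata** (Büchi, Elgot, Trakhtenbrot; see [5]). Let $\varphi$ be an MSO formula whose free variables lie in a finite set $V$ of first-order variables. Encode a word with an assignment of $V$ as $(a_1,X_1)\cdots(a_N,X_N)$, where $X_i\subseteq V$ is the set of variables assigned to $i$. Some deterministic finite automaton accepts such an encoding if and only if $\varphi$ holds.
* **Level ancestors** (see [6]). A rooted tree can be preprocessed in linear time so that the ancestor of a given vertex at a given depth is found in constant time.

The proof in [1] also uses both tools, the second in the special form of "next link queries". That form is all we need.

### Credit for ideas

Combining a forward and a backward automaton is Schützenberger's bimachine [7]. Our renumbering of states is a variant of the "tapes" that Bojańczyk and Parys use to evaluate automata on infixes [8, 9]. Bounded sequences of jumps are known as turtle programs [10].

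Representing an SLP path by segments of precomputed paths comes from constant-time traversal [11, 12], and sharing such representations persistently appears in [13]. Lemma 3 extends these ideas from unit steps to jumps.

## 2. A colouring that makes witnesses easy to reach

For a word $c_1\cdots c_N$ over a finite alphabet $C$ and for $c\in C$, put
$$\mathrm{next}_c(i)=\min\{j>i: c_j=c\},\qquad \mathrm{prev}_c(i)=\max\{j<i: c_j=c\}.$$
We call these $2|C|$ partial functions *jumps*. Given a formula $\varphi(\bar x,y)$ and a tuple $\bar p=(p_1,\dots,p_k)$ of positions, a *witness* is a position $i$ with $w\models\varphi(\bar p,i)$.

**Lemma 2.** *Let $\Psi$ be a finite set of MSO formulas $\varphi(\bar x,y)$. There are a finite set $C$, a constant $m$, and for each $w=a_1\cdots a_N$ a colouring $c_1\cdots c_N\in C^N$, such that:*

*(a) From an SLP of size $n$ for $w$, one can compute an SLP for the colouring in time $O(n)$.*

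*Moreover, take any $\varphi\in\Psi$ and any $\bar p$. Let $J$ be the set of positions reachable from $P=\{1,N,p_1,\dots,p_k\}$ by at most $m$ jumps in the colouring. Then:*

*(b) If a witness exists, the least witness lies in $J$.*

*(c) From $\bar p$ and the pairs $(i,c_i)$ with $i\in J$, one can determine in constant time which elements of $J$ are witnesses.*

Note that $|J|\le (k+2)(2|C|+1)^m$, which is a constant.

**Proof.** Take the product of the automata for the formulas in $\Psi$, with $V=\{x_1,\dots,x_k,y\}$. It has a state set $Q$, an initial state $q_0$, transition maps $\delta_{a,X}:Q\to Q$, and one accepting set $F_\varphi$ for each $\varphi\in\Psi$. Write $\delta^{-1}_{a,X}:2^Q\to2^Q$ for the preimage map, and put $m=2^{|Q|}$.

**The colouring.** A *list* of a finite set $Z$ contains each element of $Z$ exactly once. The *rank* of an element is its place in the list. Given a list $\lambda$ and a map $f:Z\to Z$, form the list $f*\lambda$ as follows. Apply $f$ to every entry, delete every entry that repeats an earlier one, and append the missing elements in some fixed order. Deletions only move entries towards the front, so for every $q\in Z$,
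$$\text{rank of } f(q) \text{ in } f*\lambda\ \le\ \text{rank of } q \text{ in }\lambda. \tag{1}$$

For a letter $a$, a list $\lambda$ of $Q$ and a list $\rho$ of $2^Q$, write
$$\lambda\cdot a=\delta_{a,\emptyset}*\lambda,\qquad a\cdot\rho=\delta^{-1}_{a,\emptyset}*\rho .$$
Let $\lambda_0$ and $\rho_N$ be fixed lists of $Q$ and $2^Q$, independent of $w$. Define
$$\lambda_i=\lambda_{i-1}\cdot a_i,\qquad \rho_{i-1}=a_i\cdot\rho_i,\qquad c_i=(\lambda_{i-1},a_i,\rho_i).$$
Let $C$ be the finite set of all triples $(\lambda,a,\rho)$. The colouring does not depend on $\varphi$ or $\bar p$.

**Proof of (a).** For each rule $A\to\alpha\beta$, put $\lambda\cdot A=(\lambda\cdot\alpha)\cdot\beta$ and $A\cdot\rho=\alpha\cdot(\beta\cdot\rho)$. These constant-size tables are computed bottom-up in time $O(n)$. The new SLP has start symbol $(\lambda_0,S,\rho_N)$ and, for all $\lambda,\rho$, the rules
$$(\lambda,A,\rho)\ \to\ (\lambda,\ \alpha,\ \beta\cdot\rho)\ \ (\lambda\cdot\alpha,\ \beta,\ \rho).$$
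By induction down the derivation tree, an occurrence of $\alpha$ covering positions $i,\dots,j$ becomes $(\lambda_{i-1},\alpha,\rho_j)$. In particular, the $i$-th leaf becomes $c_i$.

**Two sequences of ranks.** Fix $\varphi$ and $\bar p$, and let $X_i=\{x_j:p_j=i\}$. Run the automaton forwards and backwards without placing $y$:
$$q_i=\delta_{a_i,X_i}(q_{i-1}),\qquad T_N=F_\varphi,\qquad T_{i-1}=\delta^{-1}_{a_i,X_i}(T_i).$$
Then $i$ is a witness if and only if $\delta_{a_i,X_i\cup\{y\}}(q_{i-1})\in T_i$.

Let $\ell_i$ be the rank of $q_i$ in $\lambda_i$, and let $r_i$ be the rank of $T_i$ in $\rho_i$. All ranks lie in $\{1,\dots,m\}$. The colour $c_i$ determines $a_i$ and the four lists $\lambda_{i-1},\lambda_i,\rho_{i-1},\rho_i$. A list and a rank determine an element. Hence there are fixed finite tables $L,R,W$ with
$$\ell_i=L(\ell_{i-1},c_i,X_i),\qquad r_{i-1}=R(r_i,c_i,X_i), \tag{2}$$
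$$i\text{ is a witness}\iff W(\ell_{i-1},r_i,c_i,X_i). \tag{3}$$
If $i\notin P$, then $X_i=\emptyset$, and (1) gives
$$\ell_i\le\ell_{i-1},\qquad r_{i-1}\le r_i. \tag{4}$$

Say that $\ell$ *changes at* $i$ if $\ell_i\ne\ell_{i-1}$, and likewise for $r$. Call $i$ *critical* if $i\in P$ or if $\ell$ or $r$ changes at $i$.

**Claim.** *Every critical position is reachable from $P$ by at most $m-1$ jumps.*

Let $p<p'$ be consecutive elements of $P$. Let $i_1<\dots<i_t$ be the positions strictly between them at which $\ell$ changes, and put $i_0=p$. By (4) each change is a decrease, so $t\le m-1$.

On the interval $i_{h-1}<i\le i_h$, the value $\ell_{i-1}$ is constant and $X_i=\emptyset$. By (2), whether $\ell$ changes at such an $i$ depends only on $c_i$. The only change in the interval is at $i_h$, so no earlier position of the interval has the colour $c=c_{i_h}$. Thus $i_h=\mathrm{next}_c(i_{h-1})$, and $i_h$ is reached from $p$ by $h$ jumps.

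The mirror argument, starting from $p'$ and using $\mathrm{prev}$, reaches the changes of $r$. This proves the claim.

**Proof of (b).** Let $j$ be the least witness. If $j$ is critical, the claim applies. Otherwise let $j'$ be the last critical position before $j$, which exists because $1\in P$.

On the interval $j'<i\le j$, both $\ell_{i-1}$ and $r_i$ are constant and $X_i=\emptyset$. By (3), whether such an $i$ is a witness depends only on $c_i$. Since $j$ is the least witness, $j=\mathrm{next}_{c_j}(j')$. By the claim, $j\in J$.

**Proof of (c).** Sort $J$. It contains every critical position, so consecutive elements $i<j$ of $J$ satisfy $\ell_{j-1}=\ell_i$ and $r_i=r_{j-1}$. We may therefore apply (2) at the positions of $J$ only, carrying the ranks unchanged across the gaps.

A left-to-right pass starting from the constant $\ell_0$ gives $\ell_{i-1}$ for all $i\in J$. A right-to-left pass starting from the constant $r_N$ gives $r_i$ for all $i\in J$. Now apply (3). ∎

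## 3. Jumps on a compressed word

**Lemma 3.** *Fix a finite alphabet $C$. After $O(n)$ preprocessing of an SLP of size $n$ for $c_1\cdots c_N\in C^N$, positions can be represented by* fingers *with the following properties.*

* *A finger occupies $O(1)$ registers, which may point into shared memory.*
* *Fingers at $1$ and $N$ are available.*
* *From a finger at $i$, one can read $i$ and $c_i$ in constant time.*
* *From a finger at $i$ and a jump $\mu$, one obtains in constant time a finger at $\mu(i)$, or learns that $\mu(i)$ is undefined. All existing fingers remain valid.*

**Proof.** Compute bottom-up the length and the set of letters of each $\mathrm{val}(\alpha)$.

View a rule $A\to\alpha\beta$ as a left edge from $A$ to $\alpha$ of weight $0$, and a right edge from $A$ to $\beta$ of weight $|\mathrm{val}(\alpha)|$. These two edges are *twins*. Write $\tilde e$ for the twin of $e$. Positions correspond bijectively to paths from the start symbol to a letter, and the position is one plus the weight of its path.

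**What a jump does to a path.** For $\mu=\mathrm{next}_c$, define two notions.

* A *$\mu$-exit* is a left edge whose twin leads to a symbol whose value contains $c$.
* The *$\mu$-descent* from an edge $e$ is the path that starts with $e$ and continues to a letter by the following rule. At $A\to\alpha\beta$, go left if $\mathrm{val}(\alpha)$ contains $c$, and go right otherwise.

For $\mu=\mathrm{prev}_c$, use the mirror images of these definitions.

Let $\pi$ be the path of position $i$. The suffix $c_{i+1}\cdots c_N$ is the concatenation of the words below the twins of the left edges of $\pi$, taken from the last edge to the first. The prefix $c_1\cdots c_{i-1}$ has the mirror description. Consequently:

> $(\ast)$ $\mu(i)$ is defined if and only if $\pi$ contains a $\mu$-exit. If $\pi=\pi' e\,\pi''$ and $e$ is its last $\mu$-exit, then the path of $\mu(i)$ is $\pi'$ followed by the $\mu$-descent from $\tilde e$.

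So it suffices to cut a path at its last exit and to append a descent.

**Storing all descents.** Build a tree $D$ with a root $\top$ and one vertex $(e,\mu)$ for each edge $e$ and jump $\mu$. We say that this vertex *carries* $e$. Its parent is $(e',\mu)$, where $e'$ is the second edge of the $\mu$-descent from $e$. If there is no second edge, its parent is $\top$. Since the SLP is acyclic, $D$ is a tree, and it has $O(n)$ vertices.

Let $v$ be an ancestor of $u$ in $D$, possibly $u$ itself. The *segment* $[u,v)$ is the path of the SLP formed by the edges carried by the vertices from $u$ up to, but excluding, $v$. In particular, $[(e,\mu),\top)$ is the $\mu$-descent from $e$. After linear preprocessing, two queries on a segment take constant time.

1. *Its weight.* Store the weight of $[u,\top)$ for every $u$, and subtract.
2. *The vertex carrying its last $\nu$-exit, for any jump $\nu$.* Mark $\top$ and all vertices of $D$ that carry a $\nu$-exit. The marked vertices form a tree $D_\nu$ under the ancestor relation of $D$. For each vertex $u$ of $D$, store its nearest marked ancestor $u_\nu$, possibly $u$ itself. If $u_\nu=v_\nu$, then $[u,v)$ has no $\nu$-exit. Otherwise the answer is the child of $v_\nu$ in $D_\nu$ on the way to $u_\nu$. This is one level-ancestor query in $D_\nu$.

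**Records.** A path $\pi$ from the start symbol is represented by a constant-size *record* $K$, which is never modified. It stores the weight of $\pi$ and an entry $K[\nu]$ for every jump $\nu$.

* If $\pi$ has no $\nu$-exit, then $K[\nu]=\mathsf{nil}$.
* Otherwise write $\pi=\pi' e\,\pi''$, where $e$ is the last $\nu$-exit. Then $K[\nu]$ is a triple $(K_0,u,z)$. Here $K_0$ is a pointer to a record, $\pi'$ is the path of $K_0$ followed by $[u,z)$, and $z$ carries $e$.

The record of the empty path has weight $0$ and only $\mathsf{nil}$ entries. The following constant-time procedure appends a segment that starts where the path of $K$ ends.

```
extend(K, u, v):
    if u = v, return K
    create a record K' with weight(K') = weight(K) + weight([u,v))
    for every jump ν:
        if [u,v) has a ν-exit:
            K'[ν] := (K, u, z), where z carries the last one
        else:
            K'[ν] := K[ν]
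    return K'
```

The procedure is correct because the last $\nu$-exit of a concatenation lies in the second part if that part has one, and otherwise in the first part.

**Fingers.** A finger at $i$ consists of $c_i$ and a pointer to a record $K$ for the path of $i$. The weight of $K$ gives $i$. Every single edge is a segment, so fingers at $1$ and $N$ can be built edge by edge in time $O(n)$.

To perform $\mu=\mathrm{next}_c$ or $\mu=\mathrm{prev}_c$, read $K[\mu]$. If it is $\mathsf{nil}$, report that the jump is undefined. Otherwise it is $(K_0,u,z)$, where $z$ carries some edge $e$. Return the letter $c$ and the record
$$\mathsf{extend}\bigl(\mathsf{extend}(K_0,u,z),\ (\tilde e,\mu),\ \top\bigr).$$
By $(\ast)$, this is a finger at $\mu(i)$. No existing record has changed. ∎

## 4. Proof of Theorem 1

The successor relation of the order is defined by
$$\mathrm{succ}(\bar x,\bar z)\ =\ \Phi_<(\bar x,\bar z)\wedge\neg\exists\bar u\,\bigl(\Phi_<(\bar x,\bar u)\wedge\Phi_<(\bar u,\bar z)\bigr).$$
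Let $\Psi$ consist of the following formulas, for $1\le j\le k$ and $b\in\Gamma$. Some of their variables are dummies.
$$
\begin{aligned}
\mathrm{first}_j(\bar x,y)&=\exists\bar z\,\bigl(\Phi(\bar z)\wedge y=z_j\wedge\neg\exists\bar u\ \mathrm{succ}(\bar u,\bar z)\bigr),\\
\mathrm{succ}_j(\bar x,y)&=\exists\bar z\,\bigl(\mathrm{succ}(\bar x,\bar z)\wedge y=z_j\bigr),\\
\mathrm{label}_b(\bar x,y)&=\Phi_b(\bar x).
\end{aligned}
$$

**Preprocessing.** Compute an SLP for the colouring of Lemma 2, and apply Lemma 3 to it. This takes time $O(n)$.

**Search.** Given $\varphi\in\Psi$ and fingers at $p_1,\dots,p_k$, try all sequences of at most $m$ jumps from these fingers and from those at $1$ and $N$. This yields fingers at all positions of $J$ in constant time. By Lemma 2(b) and (c), we then obtain a finger at the least witness, or learn that there is no witness. Call this constant-time operation a *search* for $\varphi$.

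**Enumeration.** With $\bar p=(1,\dots,1)$, search for $\mathrm{first}_1,\dots,\mathrm{first}_k$. If there is no witness, there are no answers, and we output $\mathsf{end}$. Otherwise we have fingers at the components of the first tuple. Repeat the following steps for the current tuple $\bar p$.

1. Search for each $\mathrm{label}_b$. Exactly one of these formulas has a witness. Output the corresponding pair $(b,\bar p)$.
2. Search for $\mathrm{succ}_1,\dots,\mathrm{succ}_k$, all with parameters $\bar p$. If there is no witness, then $\bar p$ is the last tuple, so output $\mathsf{end}$ and stop. Otherwise the $k$ resulting fingers represent the next tuple.

Each round performs $|\Gamma|+k$ searches, so the delay is constant in the worst case. ∎

## 5. Remarks

**Linear memory.** The algorithm creates new records in every round, but it can reuse their space. By induction on `extend`, the records reachable from one finger represent distinct prefixes of its path, so there are $O(n)$ of them. Only $O(1)$ fingers are held at a time.

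Use lazy reference counting [14]. A record whose count reaches zero joins a free list, and its $O(1)$ outgoing pointers are released when its space is reused. Fresh space is taken only when the free list is empty. At that moment every record is reachable from a program variable, because pointers between records are acyclic. The whole enumeration therefore uses $O(n)$ registers and keeps its worst-case constant delay.

**The corollaries of [1].** Omitting the labels gives ranked enumeration of an MSO query in any MSO-definable linear order. Omitting the tuples gives constant-delay enumeration of $f(w)$ for every polyregular function $f$, since these are exactly the functions defined by the interpretations in Theorem 1 [15]. Finally, Section 4 uses $\Phi_<$ only to define $\mathrm{succ}$. The same proof therefore covers successor-MSO interpretations, in which $\mathrm{succ}$ is given directly.
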